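\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amssymb,tikz-cd,fullpage,enumerate,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\on}{\operatorname}
\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}}
\newcommand{\rD}{\mathrm{D}}
\newcommand{\Perf}{\on{Perf}}
\newcommand{\Hom}{\on{Hom}}
\newcommand{\Sym}{\on{Sym}}
\newcommand{\Tot}{\on{Tot}}
\newcommand{\Gr}{\on{Gr}}
\newcommand{\Bl}{\on{Bl}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
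\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Mbar}{\overline{M}}

\title{Flips for spaces of hypersurfaces on projective varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Shah constructed standard flips for Hilbert squares of del Pezzo varieties of degree at least $3$, and for Hilbert schemes of quadrics on general cubics, on intersections of two quadrics and on linear sections of $\Gr(2,5)$. We show that these are instances of one construction, which applies to every closed subscheme $X\subset\bbP(V)$ and to hypersurfaces of every dimension and degree. It comes from a torus action on the Fano scheme of a twisted deformation to the normal cone of $X$.

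For local complete intersections satisfying one vanishing condition, the flip induces a semiorthogonal decomposition, with no assumption on the singularities or the dimension of the Fano schemes of $X$. The condition holds for Hilbert squares of all smooth varieties, and for quadrics on all complete intersections in simply laced homogeneous varieties. An example shows that it cannot be omitted.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection*{Conventions}
The ground field is $\bbC$, points are closed, and $\bbP(V)$ is the space of lines in $V$. Boldface letters denote derived schemes.

\subsection{The flips}
A line through two points of a cubic hypersurface $X$ either meets $X$ in a third point or lies in $X$. Galkin--Shinder and Voisin \cite{GS,Vo} used this to construct a birational map from $X^{[2]}$ to a projective bundle over $X$. Belmans--Fu--Raedschelders \cite{BFR} recognized it as a standard flip and deduced a decomposition of $\Db(X^{[2]})$.

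Shah \cite{Sh} extended the flip in two ways. His Theorem 1 treats the Hilbert square of a del Pezzo variety of degree at least $3$, by means of a contraction theorem. His Theorem 2 treats Hilbert schemes of $k$-dimensional quadrics on general cubics, on smooth intersections of two quadrics and on smooth linear sections of $\Gr(2,5)$. There the other side of the flip is constructed separately in each case.

We give a single construction which needs neither the del Pezzo condition nor genericity, and which is not restricted to quadrics. Let $X\subset\bbP(V)$ be a closed subscheme with ideal sheaf $\cI$, and fix integers $k\ge0$ and $e\ge1$. We use the following notation.
\begin{itemize}
\item $\Gr=\Gr(k+2,V)$ has tautological subbundle $\cU$, and $F=F_{k+1}(X)\subset\Gr$ is the Fano scheme of $(k+1)$-planes on $X$.
\item $\cA=\Sym^e\cU^\vee$, and $a=\binom{k+e+1}{e}$ is its rank.
\item $G=G_{k,e}(X)\subset\bbP(\cA)$ is the scheme of pairs $(P,\Sigma)$, where $\Sigma$ is a hypersurface of degree $e$ in a $(k+1)$-plane $P$, and $\Sigma\subset X$. It contains $Z=\bbP_F(\cA)$. For $e=2$ it is the Hilbert scheme of $k$-dimensional quadrics on $X$, and $G_{0,2}(X)=X^{[2]}$.
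\item For $P\in F$ we put $B_P=\Hom(\cI,\cO_P(-e))$ and $b(P)=\dim B_P$. If $X$ is a local complete intersection, with normal bundle $\cN$ in $\bbP(V)$, then $B_P=H^0(\cN(-e)|_P)$.
\end{itemize}

\begin{theorem}\label{flip}
For every $X$, $k$ and $e$ there is a canonical diagram of projective schemes over $\Gr$
\[
\begin{tikzcd}[row sep=small]
Z\arrow[r,hook]\arrow[d] & G\arrow[rr,dashed,leftrightarrow]\arrow[dr] && R\arrow[dl] & Z'\arrow[l,hook']\arrow[d]\\
F\arrow[rr,hook] && \Mbar && F\arrow[ll,hook']
\end{tikzcd}
\]
with $\Mbar$ finite over $\Gr$, which has the following properties.
\begin{enumerate}[(a)]
\item The maps $G\to\Mbar$ and $R\to\Mbar$ are isomorphisms over $\Mbar\setminus F$.
\item The fiber of $Z'=R\times_{\Gr}F$ over $P\in F$ is $\bbP(B_P)$.
\item There are $\Mbar$-ample line bundles on $G$ and on $R$ which are inverse to each other on the common open subset.
\end{enumerate}
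\end{theorem}

We call $R=R_{k,e}(X)$ the \emph{residual scheme}. It has a modular description, given in Section \ref{master}. We call the diagram \emph{the flip}, whatever the sign of $a-b$ and even if $Z$ or $Z'$ contains a component. The second theorem gives a criterion for it to be standard. Homogeneous varieties \emph{of long type} are defined in Section \ref{homogeneous}; they include all rational homogeneous varieties of types $A$, $D$ and $E$.

\begin{theorem}\label{standard}
Suppose that $X$ is smooth of dimension $n$. If $P\in F$ satisfies
\[H^1(\cN_{P/X})=H^1(\cN(-e)|_P)=0,\]
then the flip is standard near $P$. Moreover:
\begin{enumerate}[(a)]
\item Let $G=X^{[2]}$. Then $b(\ell)=n+1+K_X\cdot\ell$ for every line $\ell\subset X$, and the flip is standard near $\ell$ if and only if $H^1(\cN_{\ell/X})=0$.
\item If $X$ is a general complete intersection of any multidegree, then for all $k$ and $e$ the schemes $G$ and $R$ are smooth and the flip is standard.
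\item If $e=2$ and $X$ is a homogeneous variety of long type, or a general complete intersection in one, then the flip is standard for all $k$.
\end{enumerate}
\end{theorem}

\begin{remark}\leavevmode
\begin{itemize}
\item In the three cases of \cite[Theorem 2]{Sh}, the scheme $R$ is the variety constructed there; see Section \ref{quadrics}. That section also confirms the expectation, stated after that theorem, about varieties cut out by quadrics.
\item Mapping a quadric to its span and to the space of equations vanishing on the span is the method of Debarre--Kuznetsov \cite{DK} for Gushel--Mukai varieties. Other special cases were studied by Kuznetsov in the appendix to \cite{CT}, and for conics in Grassmannians and their linear sections in \cite{HT,CHL}.
\item The passage from $\Gm$-actions to flips is standard \cite{Th}. What is new here is the space $M$ on which $\Gm$ acts. For a local complete intersection, $M$ is itself a Fano scheme, namely that of a twisted deformation to the normal cone of $X$. This determines its local structure.
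\end{itemize}
\end{remark}

\subsection{Derived categories}
Let $X$ be a local complete intersection. Then $F$, $G$ and $R$ have natural derived enhancements $\bF$, $\bG$ and $\bR$, of which the first two are the usual ones. Consider the condition
\begin{equation}\tag{$*$}\label{star}
H^i(\cN(-e)|_P)=0\quad\text{for all $i>0$ and all $P\in F$.}
\end{equation}
It implies that $b$ is locally constant on $F$. For a locally constant function $m\ge0$ on $F$, the symbol $\rD(\bF)^{m}$ stands for $m(C)$ copies of $\rD(C)$ for each connected component $C$ of $\bF$. We put $m_+=\max(m,0)$.

\begin{theorem}\label{sod}
Let $X$ be a local complete intersection satisfying \eqref{star}, and let $\rD$ be either $\Perf$ or $\Db$. Then there is a category with two semiorthogonal decompositions
\[\big\langle\rD(\bF)^{(b-a)_+},\ \rD(\bG)\big\rangle=\big\langle\rD(\bF)^{(a-b)_+},\ \rD(\bR)\big\rangle .\]
In particular $\rD(\bG)=\langle\rD(\bF)^{a-b},\rD(\bR)\rangle$ if $b\le a$ on $F$. For $\rD=\Perf$ the decompositions are $\Gr$-linear. Condition \eqref{star} holds in each of the following cases:
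\begin{enumerate}[(i)]
\item $X$ is any smooth variety, $k=0$ and $e=2$;
\item $X$ is smooth, $k=1$, $e=2$, and every plane in $X$ contains a free line;
\item $X$ is any complete intersection in $\bbP(V)$ of hypersurfaces of degrees $d_i\ge e-k-1$;
\item $X$ is any complete intersection in a homogeneous variety of long type, and $e=2$.
\end{enumerate}
\end{theorem}

In (iii) and (iv), $X$ may be singular. We record two consequences for ordinary schemes.

\begin{corollary}\label{squares}
Let $X\subset\bbP(V)$ be a smooth nonlinear variety of dimension $n$ such that $-K_X\cdot\ell\ge n-2$ for every line $\ell\subset X$. Then $R=R_{0,2}(X)$ is a smooth projective variety birational to $X^{[2]}$, the lines with $b(\ell)<3$ satisfy $H^1(\cN_{\ell/X})=0$, and
\[\Db(X^{[2]})=\big\langle\Db(F_1(X))^{3-b},\ \Db(R)\big\rangle.\]
In particular, if $\omega_X^{-1}\simeq\cO_X(n-2)$, then $\Db(X^{[2]})\simeq\Db(R)$.
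\end{corollary}

For del Pezzo varieties $b=2$, so this corollary and Theorem \ref{standard}(a) contain \cite[Theorem 1]{Sh}. The last assertion covers all Mukai varieties with very ample fundamental divisor. This includes those whose scheme of lines is singular or nonreduced, where the flop is not standard. For K3 surfaces the equivalence is known from the work of Kawamata and Namikawa on Mukai flops \cite{Ka,Na}.

\begin{corollary}\label{hypersurfaces}
Let $X\subset\bbP^{n+1}$ be any hypersurface of degree $d\ge3$, and let $0\le k\le n$. Then
\[\Db(\bG_{k,d-1}(X))=\Big\langle\Db(\bF_{k+1}(X))^{\binom{k+d}{d-1}-k-2},\ \Db(\bF_k(X))^{n+1-k}\Big\rangle.\]
If $F_k(X)$ and $F_{k+1}(X)$ have the expected dimension, then all three derived schemes are classical. Moreover, $G_{k,d-1}(X)$ is smooth of the expected dimension if and only if both Fano schemes are. Empty schemes are allowed throughout.
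\end{corollary}

For $d=3$ this removes the genericity assumption from \cite[Corollary 3]{Sh}. By \cite{BR}, the scheme of $j$-planes on a smooth hypersurface of degree $d$ in $\bbP^N$ has the expected dimension if $N\ge2\binom{d+j-1}{j}+j$. Hence the decomposition is one of classical schemes for \emph{every} smooth cubic with $n\ge(k+2)(k+3)+k$.

One would like to drop \eqref{star} altogether, at least when $X$ is smooth and its linear subspaces are unobstructed. In Section \ref{counterexample} we show that this is impossible, already for conics on a sixfold. We do not consider polarizations which are not very ample; for these the embedding of $\Db(F_1(X))$ can fail \cite[Section 6]{Sh}.

\section{Background}
\subsection{Standard flips}
We use the following local form of the usual definition.

\begin{defn}
The flip is \emph{standard near $P\in F$} if the following hold over a neighborhood of $P$ in $\Gr$. The schemes $F$, $G$ and $R$ are smooth, $Z'=\bbP_F(\cB)$ for a vector bundle $\cB$,
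\[\cN_{Z/G}\simeq\cB\otimes\cO(-1),\qquad \cN_{Z'/R}\simeq\cA\otimes\cO(-1),\]
and the isomorphism $G\setminus Z\simeq R\setminus Z'$ extends to $\Bl_ZG\simeq\Bl_{Z'}R$. The flip is \emph{standard} if it is standard near every point of $F$.
\end{defn}

Two degenerate cases are allowed. If $b=1$, then $G=\Bl_{Z'}R$. If $b=0$, then $G=R\sqcup Z$. The local model is given by two vector spaces $A$ and $B$, with $\lambda\in\Gm$ acting on $A\oplus B$ by $(\lambda,\lambda^{-1})$. The quotients of $(A\setminus0)\times B$ and $A\times(B\setminus0)$ are
\begin{equation}\label{model}
\Tot_{\bbP(A)}(B\otimes\cO(-1))\quad\text{and}\quad\Tot_{\bbP(B)}(A\otimes\cO(-1)),
\end{equation}
and blowing up either zero section gives $\Tot_{\bbP(A)\times\bbP(B)}\cO(-1,-1)$.

We will use Luna's theorem \cite{Lu} in the following form. Let $\Gm$ act on a smooth affine variety $W$ with a fixed point $w$. Then $w$ has a saturated affine neighborhood $W'$ such that $W'\to W'/\!\!/\Gm$ is equivariantly the pullback of $T_wW\to T_wW/\!\!/\Gm$ along an \'etale map.

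\subsection{Derived Fano schemes}\label{derivedfano}
Let $\pi:\cP=\bbP(\cU)\to\Gr$ be the universal plane, and let $Y$ be a scheme which is affine and of finite type over $\bbP(V)$. Define $\bF(Y)$ to be the functor sending a derived $\Gr$-scheme $T$ to the space of lifts of $\cP_T\to\bbP(V)$ to $Y$. It is a Weil restriction along the smooth projective morphism $\pi$. We need the following facts about such restrictions; see \cite[Section 19.1]{SAG} and \cite[Section 5.1]{HLP}.
\begin{enumerate}[(F1)]
\item $\bF(Y)$ is a derived scheme, affine and almost of finite type over $\Gr$. The functor $\bF(-)$ preserves derived fiber products and closed immersions.
\item If $Y\to Y'$ has perfect cotangent complex, then so does $\bF(Y)\to\bF(Y')$. Its tangent complex is $R\pi_*\mathrm{ev}^*\bbT_{Y/Y'}$, where $\mathrm{ev}$ is the universal lift.
\item If $\cE$ is a vector bundle on $Y$ with no higher cohomology on any plane parametrized by $\bF(Y)$, then $R\pi_*\mathrm{ev}^*\cE$ is a vector bundle on $\bF(Y)$, with total space $\bF(\Tot\cE)$.
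\end{enumerate}
Affineness can be checked on the classical truncation, by embedding $Y$ in the total space of a sum of line bundles. We have $\bF(\bbP(V))=\Gr$, and we put $\bF=\bF_{k+1}(X)=\bF(X)$. If $Y$ is smooth, the tangent complex of $\bF(Y)$ at $P$ is $R\Gamma(\cN_{P/Y})$.

A derived scheme is \emph{quasi-smooth} if it is locally the derived zero locus of a section of a vector bundle on a smooth scheme. It is then classical as soon as its truncation has the expected dimension.

\section{Flips via the deformation to the normal cone}
\subsection{The master space}\label{master}
A hypersurface $\{q=0\}\subset P$ lies in $X$ exactly when $q$ divides the equations of $X$ on $P$. We record the quotient as well, and allow either factor to vanish.

\begin{defn}
For a $\Gr$-scheme $T$, let $g:\cP_T\to\bbP(V)$ be the projection and let $\rho:g^*\cI\to\cO_{\cP_T}$ be the natural map. Let $M(T)$ be the set of pairs
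\[q\in H^0(\cO_{\cP_T}(e)),\qquad\varphi:g^*\cI\to\cO_{\cP_T}(-e)\qquad\text{with}\quad q\varphi=\rho.\]
The group $\Gm$ acts on $M$ by $\lambda\cdot(q,\varphi)=(\lambda q,\lambda^{-1}\varphi)$.
\end{defn}

Choose a presentation
\[\textstyle\bigoplus_j\cO(-d_j')\xrightarrow{(s_{ij})}\bigoplus_i\cO(-d_i)\xrightarrow{(f_i)}\cI\to0.\]
Put $\cE=\bigoplus_i\Sym^{d_i-e}\cU^\vee$ and $\cE'=\bigoplus_i\Sym^{d_i}\cU^\vee$, where negative symmetric powers are zero. The $f_i$ give a section $f$ of $\cE'$ with zero scheme $F$. The functor $M$ is represented by the closed subscheme of $\Tot(\cA\oplus\cE)$ defined by the identities
\begin{equation}\label{equations}
q\varphi_i=f_i,\qquad\textstyle\sum_is_{ij}\varphi_i=0
\end{equation}
between forms on $P$. Its fixed locus is $\{q=\varphi=0\}=F$.

Put $M^+=\{q\ne0\}$ and $M^-=\{\varphi\ne0\}$. These are $\Gm$-torsors over schemes which are affine over $\bbP(\cA)$ and $\bbP(\cE)$ respectively. Define
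\[R=M^-/\Gm,\qquad\Mbar=\on{Spec}_{\Gr}\cO_M^{\Gm}.\]
Neither depends on the presentation.

\begin{lemma}\label{basic}\leavevmode
\begin{enumerate}[(a)]
\item $M^+/\Gm=G$, and $R\to\bbP(\cE)$ is a closed immersion.
\item $\Mbar$ is finite over $\Gr$.
\item A closed invariant subset of $M$ has closed image in $\Gr$. If the image contains $P\in F$, then the subset contains the fixed point $(P,0,0)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) If $q$ is nonzero on every fiber of $\cP_T\to T$, it defines a relative Cartier divisor. This divisor lies in $X_T$ if and only if $\rho$ factors through the injection $q:\cO(-e)\to\cO$, and the factorization is then unique. This is the first claim.

A polynomial ring is a domain, so on $\bbP(\cE)$ multiplication by $\varphi$ embeds $\cA\otimes\cO(-1)$ as a subbundle of $\cE'$. The first equations in \eqref{equations} say that $f$ lies in this subbundle, and then they determine $q$. This condition and the second set of equations define a closed subscheme of $\bbP(\cE)$.

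(b) The scheme $\Mbar$ is closed in $\Tot(\cA\oplus\cE)/\!\!/\Gm$, which is the cone of tensors of rank at most one in $\cA\otimes\cE$. Multiplication maps this cone linearly to $\Tot\cE'$, and in each fiber only the vertex goes to zero. Hence the map is finite. It sends $\Mbar$ into the image of the section $f$.

(c) A closed invariant subset has closed image in $\Mbar$, and hence in $\Gr$ by (b). Over $P\in F$ we have $q\varphi=0$, so $q=0$ or $\varphi=0$. Thus every orbit over $P$ has $(P,0,0)$ in its closure.
\end{proof}

\begin{proof}[Proof of Theorem \ref{flip}]
Projectivity and finiteness follow from Lemma \ref{basic}. The fixed locus $F$ embeds in $\Mbar$, and by the proof of part (c) of the lemma it is set-theoretically the preimage of $F\subset\Gr$. Over $\Gr\setminus F$ both $q$ and $\varphi$ are nonzero, so there $M=M^+=M^-$ is a $\Gm$-torsor over $\Mbar$. This proves (a).

On $R$ the equation $f=0$ is equivalent to $q=0$. Hence the fiber of $Z'$ over $P$ is the linear subspace of $\bbP(\cE_P)$ defined by the second set of equations in \eqref{equations}, which is $\bbP(B_P)$. For (c), restrict the bundles $\cO(1)$ from $\bbP(\cA)$ and $\bbP(\cE)$. They descend from opposite characters of $\Gm$.
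\end{proof}

\begin{lemma}\label{luna}
If $M$ is smooth at the fixed point $P\in F$, then the flip is standard near $P$.
\end{lemma}
\begin{proof}
Apply Lemma \ref{basic}(c) to the singular locus of $M$. After replacing $\Gr$ by an affine neighborhood of $P$, we may assume that $M$ is smooth and affine. Then $F$, $G$ and $R$ are smooth. Linearizing \eqref{equations} gives
\[T_M|_F=T_F\oplus\cA\oplus\cB,\]
where $\cB$ is a vector bundle with fibers $B_P$, and $\lambda$ acts by $(1,\lambda,\lambda^{-1})$.

The complements of $M^-$ and $M^+$ are $\Tot_F\cA$ and $\Tot_F\cB$. They consist of the points which have a limit as $\lambda\to0$ and as $\lambda\to\infty$ respectively. By Luna's theorem, near each point of $F$ the diagram $G\to\Mbar\leftarrow R$ is therefore an \'etale pullback of the product of \eqref{model} with an affine space. Hence both blowups are the closure of the graph of $G\setminus Z\simeq R\setminus Z'$.

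An equivariant bundle on $\Tot_F\cA$ whose restriction to $F$ has a single weight is the pullback of that restriction. So the normal bundle of $\Tot_F\cA$ in $M$ is the pullback of $\cB$, and it descends to $\cB\otimes\cO(-1)$ on $Z$. The argument for $Z'$ is the same.
\end{proof}

\subsection{The master space as a Fano scheme}
Assume now that $X$ is a local complete intersection. Let $\fD$ be the affine $\bbP(V)$-scheme whose points over $g:S\to\bbP(V)$ are the pairs
\[t\in H^0(g^*\cO(e)),\qquad u:g^*\cI\to g^*\cO(-e)\]
such that $tu$ is the natural map $g^*\cI\to\cO_S$. By definition, \emph{$M$ is the scheme of $(k+1)$-planes in $\bbP(V)$ together with a lift to $\fD$.}

Locally, trivialize $\cO(1)$ and generate $\cI$ by a regular sequence $h_1,\dots,h_c$. Then $\fD$ is given by
\begin{equation}\label{local}
tu_i=h_i\qquad(1\le i\le c),
\end{equation}
since these equations imply the Koszul relations $h_iu_j=h_ju_i$. Thus $\fD$ is the deformation to the normal cone of $X$, with its parameter twisted by $\cO(e)$. It contains
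\[\fD^+=\{u=0\}=\Tot_X\cO(e),\qquad\fD^-=\{t=0\}=\Tot_X\cN(-e),\qquad \fD^+\cap\fD^-=X.\]

Since $\fD\setminus\fD^-$ is a $\Gm$-torsor over $\bbP(V)$, we have $\dim\fD=\dim\bbP(V)+1$. So the equations \eqref{local} form a regular sequence, and $\fD$ is Cohen--Macaulay. Counting dimensions again, $\fD^-$ is a Cartier divisor, and $\fD^+$ is regularly embedded with normal bundle the pullback of $\cN(-e)$. If $X$ is smooth, then $\fD^-$ is smooth, and hence so is $\fD$. In that case
\begin{equation}\label{normalX}
\cN_{X/\fD}=\cO_X(e)\oplus\cN(-e).
\end{equation}

\begin{proof}[Proof of the first assertion of Theorem \ref{standard}]
The scheme $M$ is open in the Hilbert scheme of the smooth quasi-projective variety $\fD$. By \eqref{normalX}, the bundle $\cN_{P/\fD}$ is an extension of $\cO_P(e)\oplus\cN(-e)|_P$ by $\cN_{P/X}$. So $H^1(\cN_{P/\fD})=0$, and $M$ is smooth at $P$. Apply Lemma \ref{luna}.
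\end{proof}

We define the derived enhancements by
\[\bM=\bF(\fD),\qquad\bG=\bM^+/\Gm,\qquad\bR=\bM^-/\Gm,\]
where $\bM^\pm\subset\bM$ are the open subschemes with truncations $M^\pm$. The next lemma shows that $\bG$ is the usual derived Hilbert scheme. It is a form of the description of the deformation space by virtual Cartier divisors, due to Khan--Rydh \cite{KR}.

\begin{lemma}\label{hilbert}
The derived scheme $\bG$ represents the functor sending $T\to\bbP(\cA)$ to the space of factorizations through $X$ of the family of hypersurfaces $\Sigma_T\to\bbP(V)$. In particular, the tangent complex of $\bG\to\bbP(\cA)$ at $\Sigma$ is $R\Gamma(\cN|_\Sigma)[-1]$.
\end{lemma}
\begin{proof}
Let $S$ be a derived scheme over $\Tot\cO(e)$, and let $S_0\subset S$ be the derived zero locus of $t$. A lift of $S$ to $\fD$ restricts to a map $S_0\to\fD^-\to X$ over $\bbP(V)$. This construction identifies the space of lifts of $S$ to $\fD$ with the space of lifts of $S_0$ to $X$. Indeed, the claim is local, and by \eqref{local} both sides classify functions $u_i$ on $S$ with homotopies $tu_i\simeq h_i$. Take $S=\cP_T$ and $t=q$. The last claim is the formula (F2) for the Weil restriction along the universal hypersurface.
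\end{proof}

\section{The flip for special varieties}
In this section we finish the proof of Theorem \ref{standard} and verify \eqref{star} in cases (i)--(iv) of Theorem \ref{sod}. If $X$ is smooth, then $\cN|_P$ is the quotient of $\cN_{P/\bbP(V)}$, a sum of copies of $\cO_P(1)$, by $\cN_{P/X}$. Since $\cO_P(-1)$ is acyclic,
\begin{equation}\label{shift}
H^i(\cN(-2)|_P)\simeq H^{i+1}(\cN_{P/X}(-2))\quad\text{for all }i.
\end{equation}

\subsection{The case of Hilbert squares and conics}
Let $X$ be smooth and $e=2$. If $k=0$, then \eqref{shift} gives \eqref{star} at once, which is case (i). If $k=1$, then \eqref{shift} and Serre duality show that \eqref{star} is equivalent to $\Hom(\cN_{P/X},\cO_P(-1))=0$. If $P$ contains a free line, then $\cN_{P/X}$ is globally generated on the general line in $P$, so this group vanishes. This is case (ii).

\begin{proof}[Proof of Theorem \ref{standard}(a)]
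Write $N=\dim\bbP(V)$. By \eqref{star},
\[b(\ell)=\chi(\cN(-2)|_\ell)=(N+1+K_X\cdot\ell)-(N-n)=n+1+K_X\cdot\ell.\]
If $H^1(\cN_{\ell/X})=0$, the first assertion of the theorem applies. Conversely, suppose that the flip is standard near $\ell$. Then the normal bundle of the fiber $\ell^{[2]}\simeq\bbP^2$ in $X^{[2]}$ is an extension of a sum of copies of $\cO(-1)$ by a trivial bundle, so its $H^1$ vanishes. By \cite[Proposition 9]{Sh}, this normal bundle is the tautological bundle $\cN_{\ell/X}^{[2]}$, that is, the pushforward of $\cN_{\ell/X}\boxtimes\cO$ along $\ell\times\ell\to\ell^{[2]}$. Hence its $H^1$ is $H^1(\cN_{\ell/X})$.
\end{proof}

\subsection{The case of complete intersections}\label{ci}
Let $X\subset\bbP(V)$ be cut out by a regular sequence $f_1,\dots,f_c$ of degrees $d_i$. The relations among the $f_i$ are the Koszul relations, so the second set of equations in \eqref{equations} follows from the first. Thus $M$ is the zero scheme of the section $q\varphi-f$ of $\cE'$ on $\Tot(\cA\oplus\cE)$.

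\begin{proof}[Proof of Theorem \ref{standard}(b)]
Let $f$ vary in $\bigoplus_i\Sym^{d_i}V^\vee$. This space generates $\cE'$, so the universal zero scheme is an affine bundle over $\Tot(\cA\oplus\cE)$. By generic smoothness, $M$ is smooth for general $f$. Hence $G$ and $R$ are smooth, and Lemma \ref{luna} applies at every point of $F$.
\end{proof}

We have $\cN(-e)=\bigoplus_i\cO_X(d_i-e)$, so \eqref{star} holds if all $d_i-e\ge-k-1$. This is case (iii). In this range, (F1) and (F3) show that $\bF$ and $\bM$ are the derived zero loci of $f$ and of $q\varphi-f$ respectively.

For a hypersurface of degree $d>e$, exchanging $q$ and $\varphi$ gives
\begin{equation}\label{residuation}
\bR_{k,e}(X)=\bG_{k,d-e}(X).
\end{equation}
By Lemma \ref{hilbert}, $\bG_{k,1}(X)$ is the projectivization of the tautological quotient bundle on $\bF_k(X)$.

\subsection{The case of varieties cut out by quadrics}\label{quadrics}
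Let $e=2$. For a cubic, \eqref{residuation} identifies $R$ with the projective bundle over $F_k(X)$ in \cite[Theorem 2(a)]{Sh}. To recover the other two cases, suppose that $\cI$ is generated by a space of quadrics $W$. Then $\cE=W^\vee\otimes\cO$.

By the proof of Lemma \ref{basic}(a), the first equations in \eqref{equations} define the subscheme of pairs $(P,[\varphi])\in\Gr\times\bbP(W^\vee)$ such that the quadrics in $\ker\varphi$ vanish on $P$. This is a relative Fano scheme over $\bbP(W^\vee)$, and $R$ is cut out in it by the syzygy equations. Where $q\ne0$, these follow from $q\sum_is_{ij}\varphi_i=\sum_is_{ij}f_i=0$. So $G\setminus Z$ is isomorphic to the part of the relative Fano scheme lying over $\Gr\setminus F$, as expected in \cite{Sh}.

For a complete intersection of two quadrics the syzygy imposes no condition, and $R$ is the relative orthogonal Grassmannian of the pencil. For a transverse linear section of $\Gr(2,V_5)$ we have $W=V_5$, where $v$ corresponds to the quadric $\omega\mapsto v\wedge\omega\wedge\omega$. The Pfaffian syzygies say that the contraction of $\varphi$ with every $\omega\in P$ is zero. This means $P\subset\bbP(\bigwedge^2\ker\varphi)$, which implies the other equations. So $R$ is the relative Grassmannian over $\Gr(4,V_5)$ in \cite[Theorem 2(c)]{Sh}.

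\subsection{The case of homogeneous varieties}\label{homogeneous}
Let $Y\subset\bbP(V)$ be the closed orbit in the projectivization of an irreducible representation of a semisimple group, with highest weight $\mu$.

\begin{defn}
The variety $Y$ is \emph{of long type} if every simple root $\alpha$ with $\langle\mu,\alpha^\vee\rangle=1$ is long in its simple factor. In a simply laced factor all roots count as long.
\end{defn}

Let $Y$ be of long type, let $x\in Y$ be the highest weight line, and let $L$ be the Levi factor of its stabilizer. Let $\cC\subset\bbP(T_xY)$ be the variety of tangent directions to lines in $Y$ through $x$. We use two known facts.
\begin{itemize}
\item $\cC$ is a disjoint union indexed by the simple roots $\alpha$ with $\langle\mu,\alpha^\vee\rangle=1$. The component for $\alpha$ is the closed orbit in the projectivization of an irreducible $L$-submodule of $T_xY$ with highest weight $-\alpha$ \cite[Section 4]{LM}.
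\item The affine tangent space to $\cC$ at a line $\ell$ is the fiber at $x$ of the sum of the summands of positive degree in $T_Y|_\ell$ \cite[Proposition 1.4]{Hw}.
\end{itemize}
Since $\alpha$ is long, a simple root $\beta$ of $L$ with $\langle-\alpha,\beta^\vee\rangle=1$ has the same length as $\alpha$. Hence every component of $\cC$ is again of long type.

\begin{lemma}\label{vanishing}
If $Y$ is of long type and $P\subset Y$ is a linear subspace, then $H^i(\cN_{P/Y})=0$ for $i\ge1$, and $H^i(\cN_{P/Y}(-2))=0$ for $i\ge2$.
\end{lemma}
\begin{proof}
Put $\cK=\cN_{P/Y}$. It is globally generated, because $T_Y$ is, and it is a subbundle of a sum of copies of $\cO_P(1)$. So on every line it is a sum of copies of $\cO$ and $\cO(1)$. This proves the lemma if $\dim P\le1$, and we proceed by induction on $\dim P$.

We may assume that $x\in P$. Put $P'=\bbP(T_xP)\subset\cC$. Let $\sigma:\widetilde P\to P$ be the blowup of $x$, with exceptional divisor $E$, and let $p:\widetilde P\to P'$ be the projection from $x$. The splitting type of $\cK$ on the fibers of $p$ is determined by its degree, so it is constant. This gives an exact sequence of vector bundles
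\begin{equation}\label{HN}
0\to p^*\cK_1\otimes\sigma^*\cO(1)\to\sigma^*\cK\to p^*\cK_0\to0.
\end{equation}
Restricting it to $E\simeq P'$, we obtain
\begin{equation}\label{onE}
0\to\cK_1\to(T_xY/T_xP)\otimes\cO_{P'}\to\cK_0\to0.
\end{equation}
The middle term is $\cN_{P'/\bbP(T_xY)}(-1)$. Since $T_P|_\ell$ is ample, the positive part of $\cK|_\ell$ is the image of the positive part of $T_Y|_\ell$. The second fact above therefore shows that $\cK_1=\cN_{P'/\cC}(-1)$.

We have $Rp_*\sigma^*\cO(-1)=0$ and $Rp_*\sigma^*\cO(-2)=\cO_{P'}(-1)[-1]$. So \eqref{HN} and \eqref{onE} give
\[H^i(\cK(-2))=H^{i-1}(\cK_0(-1))=H^i(\cK_1(-1))=H^i(\cN_{P'/\cC}(-2)),\]
which vanishes for $i\ge2$ by induction. Next, $\sigma^*\cO(1)(-E)=p^*\cO(1)$ and $Rp_*\cO(-E)=0$, so $Rp_*(\sigma^*\cK(-E))=\cN_{P'/\cC}$. This bundle has no higher cohomology by induction. Neither does the trivial bundle $\sigma^*\cK|_E$, and hence neither does $\cK$.
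\end{proof}

By \eqref{shift}, the variety $Y$ satisfies \eqref{star} for $e=2$ and all $k$. Let $X\subset Y$ be a complete intersection of hypersurfaces of degrees $d_i\ge1$. Then $\cN$ is an extension of $\cN_{Y/\bbP(V)}|_X$ by $\bigoplus_i\cO_X(d_i)$. The bundles $\cO_P(d_i-2)$ have no higher cohomology, so $X$ satisfies \eqref{star} too. This is case (iv).

\begin{proof}[Proof of Theorem \ref{standard}(c)]
It remains to show that $H^1(\cN_{P/X})=0$. By Lemma \ref{vanishing} this holds for $X=Y$, and $F_{k+1}(Y)$ is smooth. For general $X\subset Y$, the section of the globally generated bundle $\bigoplus_i\Sym^{d_i}\cU^\vee$ which cuts out $F$ in $F_{k+1}(Y)$ is transverse to zero. Thus $H^0(\cN_{P/Y})\to\bigoplus_iH^0(\cO_P(d_i))$ is surjective for every $P\in F$. So $H^1(\cN_{P/X})$ injects into $H^1(\cN_{P/Y})=0$.
\end{proof}

\section{An application to semiorthogonal decompositions}
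We now prove the decompositions in Theorem \ref{sod}. The method is that of grade restriction windows \cite{Se,HL1,BFK}, extended to derived stacks in \cite{HL2}. We give a direct argument, because it is short and $\bM$ need not be quasi-smooth. For complete intersections of hypersurfaces of degree exactly $e$, the flip is determinantal, and the result is closely related to the Quot formula of Jiang and Toda \cite{Ji,To}.

Throughout this section $X$ is a local complete intersection satisfying \eqref{star}. Functors are derived, and categories are stable $\infty$-categories.

\subsection{The unstable loci}
Put $\bS^\pm=\bF(\fD^\pm)$. By \eqref{star} and (F3), $\cB=R\pi_*\mathrm{ev}^*\cN(-e)$ is a vector bundle of rank $b$ on $\bF$, and
\[\bS^+=\Tot_{\bF}\cA,\qquad\bS^-=\Tot_{\bF}\cB.\]
These are closed in $\bM$, with complements $\bM^-$ and $\bM^+$ respectively.

Let $\fM=[\bM/\Gm]$. We regard complexes on $\fM$ as graded modules over $\cO_{\bM}$, which is a sheaf of graded algebras on $\Gr$. The coordinates of $q$ have weight $1$ and those of $\varphi$ have weight $-1$. We write $\{j\}$ for the shift which raises weights by $j$.

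\begin{lemma}\label{koszul}
Every $P\in F$ has an affine neighborhood $U\subset\Gr$ over which $\bS^-\subset\bM$ is the derived zero locus of functions $x_1,\dots,x_a$ of weight $1$, and $\bS^+\subset\bM$ is the derived zero locus of functions $y_1,\dots,y_b$ of weight $-1$.
\end{lemma}
\begin{proof}
Choose $U$ over which $\cA$ and $\cB$ are trivial. Since $\fD^-$ is the derived zero locus of $t$, (F1) shows that $\bS^-$ is the derived zero locus of $q$. Take the $x_i$ to be the coordinates of $q$.

By (F2), the cotangent complex of $\bS^+\to\bM$ is the pullback of $\cB^\vee\{-1\}[1]$. Let $J$ be the homotopy fiber of $\cO_{\bM}\to\cO_{\bS^+}$. The first homotopy module of the cotangent complex is $\pi_0J\otimes_{\pi_0\cO_{\bM}}\pi_0\cO_{\bS^+}$. So we may lift a basis of $\cB^\vee$ to elements $y_1,\dots,y_b\in\pi_0J$ of weight $-1$.

These elements give an equivariant closed immersion of $\bS^+$ into their derived zero locus. Its cotangent complex vanishes, so it is also an open immersion. The rest of the zero locus is closed, invariant and disjoint from $F$. By Lemma \ref{basic}(c), it disappears after shrinking $U$.
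\end{proof}

\begin{lemma}\label{weights}
Let $H$ be a perfect graded $\cO_{\bS^+}$-module such that $H|_{\bF}$ has weights $\ge w$. Then $H$ has weights $\ge w$, and $H_w\to(H|_{\bF})_w$ is an isomorphism. The same holds on $\bS^-$ with the inequalities reversed.
\end{lemma}
\begin{proof}
Filter $\cO_{\bS^+}=\Sym\cA^\vee$ by the ideals $\Sym^{\ge p}\cA^\vee$ and tensor with $H$. The graded pieces are $H|_{\bF}\otimes\Sym^p\cA^\vee$, which have weights $\ge w+p$. Since $H$ is perfect, the filtration is finite in each weight. The case of $\bS^-$ is symmetric.
\end{proof}

\subsection{Windows}
For locally constant integer functions $i,j$ on $F$, let $\cW[i,j]\subset\Perf(\fM)$ be the full subcategory of objects $E$ such that $E|_{\bF}$ has weights in $[i,j]$.

\begin{lemma}\label{window}
For every locally constant $w$, restriction gives equivalences
\[\cW[w+1,w+a]\simeq\Perf(\bG),\qquad\cW[w+1,w+b]\simeq\Perf(\bR).\]
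\end{lemma}
\begin{proof}
All these categories are the global sections of Zariski sheaves of categories on $\Gr$, so the claim is local on $\Gr$. Over $\Gr\setminus F$ we have $\fM=\bG=\bR$. We may therefore work over an affine open set as in Lemma \ref{koszul}, with $w$ constant.

Let $E,E'\in\cW[w+1,w+a]$ and $H=E^\vee\otimes E'$. The fiber of $\Hom_{\fM}(E,E')\to\Hom_{\bG}(E,E')$ is the weight zero part of the local cohomology
\[R\Gamma_{\bS^-}(H)=H\otimes_{\bbC[x]}\big((x_1\cdots x_a)^{-1}\bbC[x_1^{-1},\dots,x_a^{-1}]\big)[-a].\]
The second factor has an exhaustive increasing filtration whose quotients are copies of $\bbC$ in weights $\le-a$. On the other hand, $H\otimes_{\bbC[x]}\bbC=H|_{\bS^-}$ has weights $\le a-1$ by Lemma \ref{weights}. So the local cohomology has negative weights, and restriction is fully faithful.

Since $\bM^+$ is quasi-affine, the objects $\cO\{j\}$ with $j\in\mathbb Z$ generate $\Perf(\bG)$ as a thick subcategory. The Koszul complex of $x_1,\dots,x_a$ is acyclic on $\bG$, so $\cO\{w+1\},\dots,\cO\{w+a\}$ already generate. They lie in the window, which is idempotent complete. This proves the first equivalence.

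The second follows in the same way, using the $y_i$ and $\bS^+$ and reversing all weights. If $b=0$, then locally $\bM=\bS^+$, and both sides are zero by Lemma \ref{weights}.
\end{proof}

\begin{lemma}\label{step}
Let $C$ be a connected component of $\bF$, with characteristic function $1_C$. Then
\begin{align*}
\cW[i,j]&=\langle\Perf(C),\ \cW[i,j-1_C]\rangle&&\text{if $j-i\ge b$ on $C$},\\
\cW[i,j]&=\langle\Perf(C),\ \cW[i+1_C,j]\rangle&&\text{if $j-i\ge a$ on $C$}.
\end{align*}
\end{lemma}
\begin{proof}
We prove the first statement; the second is symmetric. Let $\iota:\bS^+\to\bM$ be the inclusion. For $K\in\Perf(C)$ and $E\in\cW[i,j]$, put
\[\Psi(K)=\iota_*(K\{j\}\otimes_{\cO_{\bF}}\cO_{\bS^+}),\qquad\Lambda(E)=(E|_C)_j.\]
By Lemma \ref{koszul}, $\Psi(K)$ is perfect. The Koszul resolution locally filters $\Psi(K)|_{\bF}$ with quotients $K\otimes\bigwedge^p\cB^\vee\{j-p\}[p]$ for $0\le p\le b$. Hence $\Psi(K)\in\cW[i,j]$, and the counit $\iota^*\iota_*\to\mathrm{id}$ induces an isomorphism $\Lambda\Psi(K)\to K$.

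Now $E^\vee|_{\bS^+}\otimes K\{j\}$ restricts to $\bF$ with weights $\ge0$. Adjunction and Lemma \ref{weights} give
\[\Hom_{\fM}(E,\Psi(K))=R\Gamma\big(\bF,(E^\vee|_{\bS^+}\otimes K\{j\})_0\big)=\Hom_C(\Lambda(E),K).\]
So $\Psi$ is right adjoint to $\Lambda$, with invertible counit. It follows that $\Psi$ is fully faithful and that $\cW[i,j]=\langle\on{im}\Psi,\ker\Lambda\rangle$. Finally, $\ker\Lambda=\cW[i,j-1_C]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sod}]
Cases (i)--(iv) were checked in the previous section. Put $m=\max(a,b)$ and consider $\cW[1,m]$. By Lemma \ref{step} we can raise its lower end, one component at a time, until we reach $\cW[m-a+1,m]\simeq\Perf(\bG)$. This splits off $\Perf(\bF)^{m-a}$. We can instead lower its upper end until we reach $\cW[1,b]\simeq\Perf(\bR)$, which splits off $\Perf(\bF)^{m-b}$. All functors involved are $\Gr$-linear. This proves the theorem for $\Perf$.

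The derived schemes $\bF$, $\bG$ and $\bR$ are proper, and they are of finite presentation by (F2). For any such $Y$, the category $\Db(Y)$ is equivalent to the category of exact $\bbC$-linear functors $\Perf(Y)\to\Perf(\bbC)$ \cite[Theorem 1.1.3]{BNP}. Passing to such functor categories preserves semiorthogonal decompositions, the new embeddings being precomposition with the old projection functors. Applying this to $\cW[1,m]$ gives the theorem for $\Db$.
\end{proof}

\subsection{Classical consequences}
Smoothness can be carried across the flip by the following observation.

\begin{lemma}\label{smooth}
Let $Y$ be a quasi-smooth derived scheme such that $\Db(Y)$ embeds fully faithfully in the derived category of a smooth projective scheme. Then $Y$ is a smooth classical scheme.
\end{lemma}
\begin{proof}
For every point $y$, the space $\on{Ext}^\bullet(\cO_y,\cO_y)$ is finite dimensional. The Koszul--Tate resolution identifies it with $\bigwedge^\bullet H^0(\bbT_y)\otimes\Sym^\bullet H^1(\bbT_y)$, where $\bbT_y$ is the tangent complex. Hence $H^1(\bbT_y)=0$.
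\end{proof}

\begin{proof}[Proof of Corollary \ref{squares}]
Here $a=3$, and $b\le3$ by Theorem \ref{standard}(a). The derived schemes $\bF$ and $\bM$ parametrize lines in smooth varieties, so they are quasi-smooth. By Lemma \ref{hilbert}, the expected dimension of $\bG$ is $2\dim\bbP(V)-2\on{codim}X=2n$. Hence $\bG=X^{[2]}$.

Theorem \ref{sod} gives the decomposition with $\bF$ and $\bR$ in place of $F$ and $R$. By Lemma \ref{smooth}, $\bR$ and the components of $\bF$ with $b<3$ are smooth and classical. On those components this says that $H^1(\cN_{\ell/X})=0$.

Every connected component of $M$ meets $M^+$, so $\bM$ has expected dimension $2n+1$ everywhere. Thus $R$ has pure dimension $2n$. Since $X$ is not linear, $\dim Z'\le\dim Z<2n$. So $R\setminus Z'\simeq X^{[2]}\setminus Z$ is dense in both.
\end{proof}

\begin{proof}[Proof of Corollary \ref{hypersurfaces}]
Take $e=d-1$, so that $a=\binom{k+d}{d-1}>b=k+2$. By Section \ref{ci}, $\bR$ is the projectivization of a bundle of rank $n+1-k$ on $\bF_k(X)$. The decomposition follows from Theorem \ref{sod} and the projective bundle formula.

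Let $v$ be the expected dimension of $F$. Then that of $M$ is $v+a+b$. If $F_k(X)$ has the expected dimension, so does $M^-$. If $F$ does too, then $M\setminus M^-=\Tot_F\cA$ has dimension at most $v+a$. So $M$ has the expected dimension, and $\bM$ and $\bG$ are classical.

If $\bG$ is smooth, then so are $\bF_k(X)$ and $\bF_{k+1}(X)$, by Lemma \ref{smooth}. Conversely, suppose that these two are smooth. Then $\bM^-$ is smooth. At a fixed point the differential of $q\varphi-f$ is $-df$, which is surjective, so $\bM$ is smooth along $F$. The nonsmooth locus of $\bM$ is closed, invariant and lies over $F$, so it is empty by Lemma \ref{basic}(c).
\end{proof}

\section{A counterexample without the vanishing condition}\label{counterexample}
By (F2), condition \eqref{star} says precisely that the closed immersion $\bS^+\to\bM$ is quasi-smooth. We now show that it cannot be replaced by the assumption that the planes in $X$ are unobstructed, in either Theorem \ref{standard} or Theorem \ref{sod}.

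Let $Q=\Gr(2,V_4)\subset\bbP^5$, with tautological subbundle $\cS$. Consider
\[X=\{(S,[c:\xi])\in Q\times\bbP(\bbC\oplus V_4^\vee):\ \xi|_S=0\}\subset\bbP^5\times\bbP^4\]
in the Segre embedding. This is the smooth sixfold $\bbP_Q(\cO\oplus\cS^\perp)$. Its fiber over $o=[1:0]\in\bbP^4$ is $Q$, with normal bundle $\cS^\perp$. Its other fibers over $\bbP^4$ are the planes $\Gr(2,\ker\xi)$. Fix $\xi\ne0$, and for $s\in\bbC$ put
\[P_s=\Gr(2,\ker\xi)\times\{[1:s\xi]\}.\]

\begin{proposition}
Let $k=1$ and $e=2$. Every plane $P\subset X$ satisfies $H^1(\cN_{P/X})=0$. However:
\begin{enumerate}[(a)]
\item The Hilbert scheme of conics $G$ is singular at every conic in $P_0$. In particular, the flip is not standard.
\item Over no neighborhood $U\subset\Gr$ of $P_0$ is there a $U$-linear semiorthogonal decomposition of $\Perf(\bG)$ into one copy of $\Perf(\bR)$ and some number $m$ of copies of $\Perf(\bF)$. The same holds for the classical truncations.
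\end{enumerate}
\end{proposition}
\begin{proof}
A plane in the Segre variety is contracted by one of the two projections. So a plane in $X$ is a fiber over $Q$, a fiber over $\bbP^4\setminus\{o\}$, or a plane in $Q\times\{o\}$. In the first two cases its normal bundle is trivial. In the third there is an exact sequence
\[0\to\Omega_P(2)\to\cN_{P/X}\to\cS^\perp|_P\to0.\]
Here $\cS^\perp|_P=\cO\oplus\cO(-1)$ for the family of planes containing $P_0$, and $\cS^\perp|_P=\Omega_P(1)$ for the other family. In all cases $H^1(\cN_{P/X})=0$. By \eqref{shift} we also find
\[b(P_s)=0\ \ (s\ne0),\qquad b(P_0)=1,\qquad h^1(\cN(-2)|_{P_0})=1.\]

(a) The conics contracted by $X\to\bbP^4$ form an open and closed subset of $G$, which is the union of two closed subsets. The first is the variety of conics in $Q\times\{o\}$. It is the blowup of $\Gr(3,6)$ along the planes of $Q$, by Theorem \ref{standard}(b) for $Q$, where $b=1$ and $R=\Gr(3,6)$. The second consists of the conics in the planes $\Gr(2,V_3)\times\{y\}\subset X$. These planes are parametrized by $\Bl_o\bbP^4$, and their conics by a $\bbP^5$-bundle over it.

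Both subsets are irreducible of dimension $9$, they are distinct, and both contain all conics in $P_0$. So these conics lie on two irreducible components of $G$.

(b) Such a decomposition would base change to the derived fibers over every $P_s\in U$. The fibers of $\bG$, $\bR$ and $\bF$ have truncations $\bbP^5$, $\bbP^{b(P_s)-1}$ and a point. Homotopy $K$-theory is additive for semiorthogonal decompositions and depends only on the classical truncation \cite{LT}. Taking the rank of $KH_0$ gives $6=b(P_s)+m$. This cannot hold both for $s=0$ and for general $s$. The same argument applies to $G$, $R$ and $F$.
\end{proof}

\end{document}
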